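\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\pa}{\mathbin{\|}}

\title{The K3 Graph Hypersurface without Computer Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Schnetz's formula for the class of a graph hypersurface with 16 edges as a polynomial in $\LL$ plus $\LL^2$ times the class of a singular K3. We prove the complete formula by hand, in the Grothendieck ring of varieties over any field. Two 3-valent vertices are eliminated by linear algebra, which leaves elementary counts on a series-parallel graph.
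\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 1997 Kontsevich asked whether the number of points of a graph hypersurface over a finite field is a polynomial in the size of the field. Stembridge confirmed this up to 12 edges \cite{STEM}, and Belkale and Brosnan refuted it in general \cite{BB}. Explicit counter-examples with 14 edges are due to Doryn \cite{DOR} and Schnetz \cite{SCH}.

The main theorem of \cite{SCH} (Thm.\ 2.20) concerns a $\phi^4$-graph with 16 edges. The class of its hypersurface $X\subset\PP^{15}$ in the Grothendieck ring $K_0(\mathrm{Var}_k)$ is
\begin{equation}\label{main}
\begin{split}
[X]={}&\LL^{14}+\LL^{13}+4\LL^{12}+16\LL^{11}-8\LL^{10}-106\LL^9+263\LL^8-336\LL^7\\
&+316\LL^6-199\LL^5+45\LL^4+19\LL^3+[F]\LL^2+\LL+1,
\end{split}
\end{equation}
where $\LL=[\A^1]$ and $F\subset\PP^3$ is the zero locus of a quartic with twelve terms, which we collect as
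\begin{equation}\label{f}
f=\alpha(\beta+\gamma)\big((\alpha+\gamma)(\beta+\delta)+\delta^2\big)+\gamma^2\delta(\beta+\delta).
\end{equation}
The proof in \cite{SCH} rests on Maple reductions, two of which ran for about a day each. Brown and Schnetz \cite{BS} later reached the K3 by hand for a closely related graph, but only for point counts modulo $q^3$. We are not aware of another proof of the full identity.

We prove Eq.\ (\ref{main}) without a computer. The graph has two 3-valent vertices whose removal leaves a series-parallel graph with ten edges. We eliminate both vertices in one step (Prop.\ \ref{two}), so that no non-planar minor has to be counted. What remains are five elementary sums, which we evaluate in Sect.\ \ref{results}. The surface $F$ enters the last of them through a single substitution, Eq.\ (\ref{subst}).

No result of \cite{SCH} or \cite{BS} is assumed, but several of our tools are known. Lemma \ref{one} is a coordinate-free variant of the 3-valent vertex formula in \cite[Thm.\ 2.9]{SCH} and \cite{BS}. Summing over a linear variable is Stembridge's method \cite{STEM}, and series-parallel recursions in the Grothendieck ring appear in \cite{AM}. The star-triangle transformation is classical. For the Lagrangian description of electrical networks see \cite{BGKT}, \cite{CGS}.

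\section{The Counter-Example with 16 Edges}
\subsection{Basic Definitions and Identities}\label{basic}

The graph polynomial $\Psi_\Gamma$ of a connected graph $\Gamma$ is the sum, over all spanning trees, of the product of the variables of the edges outside the tree. Its projective zero locus is the graph hypersurface.

Our graph $\Gamma$ has the vertices $1,3,4,\ldots,10$. Vertex 3 is joined to $1,7,9$ and vertex 8 is joined to $5,7,9$. The other ten edges form a graph $G$ which consists of three branches between the vertices 4 and 10. We name these edges by their variables:
\[
\begin{array}{lllll}
\text{left branch:}&a=(1,4),&b=(1,5),&c=(4,5),&t=(5,10),\\
\text{middle branch:}&r=(4,7),&s=(7,10),\\
\text{right branch:}&e=(9,10),&w=(6,9),&y=(6,10),&x=(4,6).
\end{array}
\]
The right branch mirrors the left one, with vertex 9 in the role of vertex 1. The middle and the right branch together form the \emph{bridge}. Joining a new vertex 2 to $1,3,6,8$ gives the graph in Fig.\ 1(e) of \cite{SCH}. It has the automorphism $(2\,4)(3\,5)(7\,8)(9\;10)$, so removing its vertex 4 also gives $\Gamma$.

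We write $q=\LL$ and $T=q-1$, and $\ind{\cdot}$ is 1 or 0 according as a condition holds or fails. We speak of classes as numbers of points. This is justified because every count below is valid over every field, and an element of $K_0(\mathrm{Var}_S)$ vanishes if its fibers over all points of the scheme $S$ vanish \cite[Lemma 1.1.8]{CL}.

Since $K_0(\mathrm{Var}_k)$ may have zero divisors \cite{BOR}, we divide only once, namely by $T$ when we pass from a cone to projective space. All our decompositions and substitutions are homogeneous, so they descend to the quotients by scaling (fixed points omitted). Apart from the cone over $F$, the final pieces are products of lines and punctured lines, and their quotients again have classes in $\ZZ[q]$. The division therefore takes place in the domain $\ZZ[q]$.

We regard the edge variables as resistances in a field $K$. A \emph{state} consists of edge currents and vertex potentials (up to a constant) which obey Ohm's law. The \emph{feed} at a vertex is the net current that enters there from outside. Ohm's and Kirchhoff's laws form a symmetric linear system whose determinant is, up to sign, the graph polynomial (the matrix-tree theorem). Hence the graph polynomial is non-zero if and only if zero is the only unfed state. If feeds are allowed at a set of terminals, the \emph{boundary values} (feeds, terminal potentials) form a Lagrangian subspace, because they are a symplectic reduction of the graph of a symmetric matrix.

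For three terminals the boundary values lie in $V=K^2\oplus K^2$. Let $O=0\oplus K^2$ be the plane of zero feed. A 3-valent vertex with edges $x_1,x_2,x_3$ admits the graph $L_A\subset V$ of the matrix
$A=\left(\begin{smallmatrix}x_1+x_3&x_3\\x_3&x_2+x_3\end{smallmatrix}\right)$,
which runs through all symmetric matrices.

\begin{lem}\label{one}
Let $C\subset V$ be isotropic. The number of $A$ with $L_A\cap C=0$ is $q^3$ if $C\subset O$, and $q^3-q^{\dim C}$ otherwise.
\end{lem}
\begin{proof}
Always $L_A\cap O=0$. For $L_A$ to contain a line outside $O$ imposes two affine linear conditions on $A$. A Lagrangian plane transversal to $O$ is some $L_{A_0}$, and $\det(A-A_0)$ has $q^2$ zeros. If a Lagrangian plane meets $O$ in a line, pick $(j,v)\in C$ with $j\ne0$. Then $L_A$ meets $C$ if and only if $j\cdot Aj=j\cdot v$.
\end{proof}

Now fix the ten resistances of $G$, put $\Psi=\Psi_G$, and normalize $v_7=0$. We use the following notation.
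\begin{itemize}
\item $Z$ is the space of unfed states of $G$ with $v_9=0$.
\item $I_1$, $I_5$, $I$ are the indicators that $v_1$, $v_5$, $(v_1,v_5)$, respectively, is injective on $Z$.
\item $\kappa_2=I(1-I_1)(1-I_5)$ indicates that $(v_1,v_5)\colon Z\to K^2$ is bijective.
\item $\kappa_3$ indicates that $(v_1,v_5,v_9)$ maps the unfed states bijectively to $K^3$.
\item $\mathcal D$ is the space of states with $v_5=v_9=0$ that are fed only at $1,7,9$. It is the kernel of a square linear system, whose determinant we call $D$.
\item $E=I\ind{\dim\mathcal D=2}(q-I_1)(q-I_5)$.
\end{itemize}

\begin{prop}\label{two}
The number of values of the six variables at the vertices $3$ and $8$ with $\Psi_\Gamma\ne0$ is
\begin{equation}\label{N}
N=q^3T\big((q^2+1)I-I_1-I_5\big)+q^3(\kappa_2-q\kappa_3-E)+q^2\big(qT+1-\ind{\Psi=0}\big)\ind{D\ne0}.
\end{equation}
If $E\ne0$ then $G$ has a state $\phi$ with $v_1=v_5=v_9=0$ which is fed only at $7$ and $9$, with non-zero feed. It is unique up to a factor.
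\end{prop}
\begin{proof}
If $I=0$, both sides vanish. Let $I=1$, so that a state of $G$ is determined by its boundary values. We split the feeds at 7 and 9 arbitrarily between the two vertices and obtain a Lagrangian $\Lambda\subset V\oplus V'$. We have to count the pairs $(A,A')$ for which $L_A\oplus L_{A'}$ is transversal to $\Lambda$.

Put $C=\Lambda\cap V$ and $C'=\Lambda\cap V'$. Then $\Lambda$ induces an isomorphism $C'^\perp/C'\to C^\perp/C$, so $C$ and $C'$ both have dimension $d=\dim\mathcal D$. Transversality requires $L_{A'}\cap C'=0$. In this case $\Lambda$ carries $L_{A'}$ to a Lagrangian $\Lambda(L_{A'})\supset C$, to which $L_A$ has to be transversal. By Lemma \ref{one},
\[
N=q^2\sum_{A':\,L_{A'}\cap C'=0}\big(T+\ind{\Lambda(L_{A'})=O}\big).
\]

If $d=0$ this is $q^5T+q^2\ind{\Psi\ne0}$, and $I_1=I_5=1$.

If $d=1$ then $C\subset O$ means $I_5=0$, and $C'\subset O$ means $I_1=0$. We have $\Lambda(L_{A'})=O$ if and only if $C\subset O$ and $L_{A'}$ meets the Lagrangian $\Lambda^{-1}(O)\supset C'$. This Lagrangian then equals $O$ exactly when $\kappa_3=1$. Lemma \ref{one} gives
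\[
N=q^2T(q^3-qI_1)+q^2(1-I_5)\big(q^2(1-\kappa_3)-qI_1\big).
\]

If $d=2$ then $\Lambda=C\oplus C'$. A current around the cycle $3,7,8,9$ defines a vector of $\Lambda$, and its component in $C$ is the boundary value of the required state $\phi$. Uniqueness follows from $I=1$. Hence $C,C'\ne O$, $\kappa_3=0$, and $N=q^4T^2$.

All three values agree with Eq.\ (\ref{N}).
\end{proof}

\subsection{Methods}

We sum Eq.\ (\ref{N}) with three tools. The first one eliminates a linear variable $\theta$:
\begin{equation}\label{lin}
\sum_\theta\ind{\theta Q_1+Q_0\ne0}=T-\ind{Q_1=0}\,\epsilon(Q_0),\qquad\text{where }\epsilon(Q_0)=q\ind{Q_0=0}-1.
\end{equation}

The second one is the star-triangle transformation. Put
\[
(\xi,\eta,\zeta)=(ac,\,bc,\,a+b+c),\qquad u=\frac{\xi+\eta}\zeta\in\PP^1,\qquad \omega(u)=q-2+\ind{u=0}+\ind{u=\infty}.
\]
The vector $(\xi,\eta,\zeta)$ vanishes for the $q$ \emph{degenerate} triangles, those with $c=a+b=0$.

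\begin{lem}\label{tri}
The $qT$ non-degenerate triangles with $c=0$ give the point $(0:0:1)$. Every point $(\xi:\eta:\zeta)\ne(1:-1:0)$ comes from $\omega(u)$ triangles with $c\ne0$. The point $(1:-1:0)$ does not occur.
\end{lem}
\begin{proof}
Given the point and $c\ne0$, we need $(a,b)=\theta(\xi,\eta)$ with $\theta(c\zeta-\xi-\eta)=c$. There is one solution if $c\zeta\ne\xi+\eta$, and none otherwise.
\end{proof}

We normalize $\zeta=1$ if $u$ is finite and $\xi+\eta=1$ otherwise. For each $u$ the variable $\xi$ is then free. Similarly, the parallel resistance $y\pa w=yw/(y+w)$ takes a value $u\in\PP^1$ for $\omega(u)$ pairs with $y\ne0$, and $x+(y\pa w)$ takes every value in $\PP^1$ exactly $qT$ times.

Consider a state in $\mathcal D$. Let $j$ be the current that enters the bridge at 4, and let $j_t$ be the current from 10 to 5. The left branch imposes
\begin{equation}\label{left}
v_{10}=tj_t,\qquad \zeta v_4+\xi j+\eta j_t=0.
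\end{equation}
For a degenerate triangle with $a\ne0$ the second equation is replaced by $v_4=0$, $j=j_t$, and an arbitrary current may circulate in the triangle. The edges outside the triangle form the ladder $r\pa(x+(w\pa(y+(e\pa s\pa t))))$. With
\begin{gather*}
\ell=\xi+\zeta r,\quad m=s+t,\quad R_1=\xi+\eta+\zeta t,\quad R_2=r+s,\quad\sigma=R_1+\zeta R_2,\quad
A=\left(\begin{smallmatrix}x+w&w\\w&y+w\end{smallmatrix}\right),\\
(p_0,\ldots,p_4)=\big(e+w+y,\ e(x+w)+|A|,\ ew,\ e(y+w),\ e|A|\big),
\end{gather*}
the two determinants are
\begin{align*}
\Psi&=R_1R_2p_0+\sigma(p_1-2p_2+p_3),\\
D&=\xi rts\,p_0+\ell ts\,p_1+\eta rs\,p_2+\xi rm\,p_3+\ell m\,p_4=\zeta D_0+\xi D_1+\eta D_2.
\end{align*}
Here $D_0/D_1$ is the resistance of the ladder and $D_2=rsew$.

The third tool describes $Z$. To a state of a branch which is fed only at 4 and 10 we attach $(i,v,v')$, where $i$ is the current from 4 to 10, $v=v_4$, and $v'=-v_{10}$. We require certain inner vertices to have potential zero, and we call the branch \emph{live} if $(i,v,v')$ then determines the state. A live branch defines a linear subspace of $\PP^2$. For the left branch Ohm's law gives:
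\[
\begin{array}{c|c|c|c|c}
&\text{non-degenerate}&\text{degenerate, }a\ne0&\text{live}&\text{live, containing }P\\\hline
v_1=0&(\zeta:\xi:\eta+\zeta t)&\text{line }v+v'=ti&q^4-q&\mu_1=qT(1+\chi)\\
v_5=0&(\zeta:\xi+\eta:\zeta t)&\text{not live}&q^4-q^2&\mu_5=q\nu+q^2\chi\\
\text{both}&(\zeta:\xi:\zeta t)\text{ if }\eta=0,\text{ else }\emptyset&(1:0:t)&q^4-q&\mu=\nu+q^2\chi
\end{array}
\]
The last column follows from Lemma \ref{tri}. In it $P=(i:v:v')$,
\[
\chi=\ind{v=0\ne i},\qquad\nu=(q-2)\ind{i\ne0}+qT\ind{P=(0:1:0)}.
\]
In the same way a live bridge with $v_7=v_9=0$ defines a subspace $B\subset\PP^2$.

\begin{lem}\label{bridge}
There are $q^6-q^3-2qT$ live bridges. For $T^2$ of them $B$ is the line $v+v'=0$, and otherwise $B$ has at most one point. The number of live bridges with $P\in B$ is $\mu_B=qT(T+\mu')$, where $\mu'$ equals $3q^2-2$ at $(1:0:0)$, $T$ at $(0:1:0)$, $q-2$ at the other points with $v'=0$, and $0$ elsewhere.
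\end{lem}
\begin{proof}
By symmetry, $qT(1+\ind{v'=0\ne i})$ live right branches contain $P$. The bridge is live unless the right branch is not, or $r=s=0$ and the right branch contains $(1:0:0)$. For $(v,v')\ne0$ we sum over the non-zero current in the middle branch, which determines $r$ and $s$. For $P=(1:0:0)$ we obtain $(q^2-1)2qT$ from $(r,s)\ne0$ and $q^4-q-2qT$ from $r=s=0$. Finally, $B$ is a line exactly when the right branch gives the line $sv=rv'$. This means $r=-s\ne0$, $e=-w\ne0$, $x=y=0$.
\end{proof}

\subsection{Results}\label{results}

In the statements of this subsection $\sum$ runs over the ten variables of $G$.

\begin{prop}\label{pI}
We have
\begin{align*}
\textstyle\sum I&=qT^2(q^7+2q^6+3q^5+2q^4-6q^3-9q^2+6q),\\
\textstyle\sum I_1&=qT^2(q^7+2q^6+3q^5+q^4-9q^3+q^2+3q-1),\\
\textstyle\sum I_5&=qT^2(q^7+2q^6+2q^5-10q^3+4q^2).
\end{align*}
\end{prop}
\begin{proof}
Each indicator says that the left branch and the bridge are live and that their subspaces are disjoint (after a change of sign of $i$, which preserves $\mu_B$). From the number of live pairs we therefore subtract
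\begin{gather*}
\sum_P\mu\mu_B=qT^2(5q^3+7q^2-8q),\qquad\sum_P\mu_1\mu_B=qT^2(q^4+8q^3-3q^2-4q),\\
\sum_P\mu_5\mu_B=qT^2(q^4+8q^3-6q^2),
\end{gather*}
respectively. For $I_1$ we add back $qT^3$, because $T^3$ pairs share a whole line.
\end{proof}

\begin{prop}\label{pK}
We have $\sum\kappa_2=T^5+qT^3(q^2+q-3)$ and $\sum\kappa_3=2T^5+qT^4$.
\end{prop}
\begin{proof}
If the left triangle is non-degenerate, $\kappa_2=1$ means that $B$ is a line, $R_1=0$, and $\eta\ne0$. This gives $T^2\cdot T^3$. If it is degenerate we need $a\ne0$, and $B$ has to meet the line $v+v'=-ti$ in a single point, with $v\ne0$. This gives
\[
T\Big(\sum_{iv\ne0}\mu_B+q\mu_B(0:1:-1)-qT^2\Big)=qT^3(q^2+q-3).
\]

Up to circulations in degenerate triangles, an unfed state is determined by its three branch currents. These form a space of dimension at most 2, with equality if and only if all branches have resistance zero. So $\kappa_3=1$ occurs in two ways. In both of them $r\ne0$ and no triangle is zero. Either exactly one triangle is degenerate, all branch resistances vanish, and the other triangle has $bc\ne0$ or $ey\ne0$, respectively. This gives $2T^2\cdot T^3$. Or both triangles are degenerate, $tR_2+tx+R_2x=0$, and $(t,x)\ne0$. This gives $T^3\cdot qT$.
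\end{proof}

\begin{prop}\label{pE}
We have $\sum E=T^2(3q^7+16q^6-78q^5+135q^4-154q^3+137q^2-83q+23)$.
\end{prop}
\begin{proof}
Let $H$ be the bridge with 7 and 9 grounded. Its boundary values at 4 and 10 decouple if and only if $D_2=rsew=0$. They are then given by two resistances to ground, $z\in\PP^1$ at 4 and $z'\in\PP^1$ at 10. We distinguish three cases for the state $\phi$ of Prop.\ \ref{two}.

(1) \emph{The state $\phi$ vanishes on the left branch.} Its currents at vertex 6 then lie in $\ker A$ and return through those of $r,s,e$ which are zero. The states of this kind have to form a line on which the feed at 7 is non-zero. This leaves the following bridges, where $z'=0$ whenever $z\ne0$.
\[
\begin{array}{l|c|c|c|c}
&z\ne0,\infty&z=\infty&z=0,\,z'\ne\infty&z=0,\,z'=\infty\\\hline
s=e=0&qT^3&qT^2&qT(2q-1)&0\\
r=se=0,\ (s,e)\ne0&0&0&2qT^2&0\\
s=w=y=0\ne re&T^2(q-2)&T^2&T^2&0\\
r=w=x=0\ne se&0&0&T(T^2+1)&T(q-2)
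\end{array}
\]
In the first row $z=r\pa(x+(y\pa w))$ must not be $0/0$. In the second row $\ker A$ is any line but one. In the last two rows $z=r\pa x$ and $z'=s\pa e\pa y$, respectively.

For these bridges $B$ is the point $(1:z:z')$. By Eq.\ (\ref{left}), $\dim\mathcal D=1$ if and only if $(\xi+z\zeta)(t+z')\ne0$, with infinite values read projectively. In that case $I=I_1=I_5=1$. Hence
\[
E=T\big((q+1)I-I_1-I_5\big)+\kappa_2-T^2\ind{\dim\mathcal D=1}.
\]
Evaluating $\mu,\mu_1,\mu_5$ at $B$, we find that the sum of $E$ over the left branch is
\[
T\big(q^4T+\mu_1+\mu_5-(q+1)\mu+\ind{z\ne0,\infty}\big)-qT^3(q-\ind{z=0})(T+\ind{z'=\infty}).
\]
For the four columns this equals
\[
T(2q^4-3q^3+2q^2-2q+3),\quad q^2T^2(2q-1),\quad T^2(3q^3-4q^2+2q-2),\quad qT^2(2q^2-q+1).
\]
Case (1) contributes $T^3(2q^6+14q^5-33q^4+26q^3-19q^2+12q-8)$.

In the other two cases a state of $H$ is determined by its boundary values. So $\dim\mathcal D=2$ says that $H$ admits all boundary values which the left branch admits. The plane (\ref{left}) is Lagrangian only for $\eta=0$, and then it is decoupled.

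(2) \emph{$D_2=0$.} The condition is that $t=-z'$ and either $b=0\ne c$, $u=-z$, or $z=c=0$, $(a,b)\ne0$. The feed of $\phi$ is non-zero if and only if $B$ is empty, that is,
\[
rey-s(ex+|A|)\ne0.
\]
Then $I_1=1$, and $I_5=0$ only for degenerate triangles. So a bridge with this property and $z'\ne\infty$ contributes $T^2(\omega(z)+q^2\ind{z=0})$. The numbers of such bridges are:
\[
\begin{array}{l|l|c|c|c}
&\text{conditions}&\text{all}&z=0&z=\infty\\\hline
r=0&s(ex+|A|)(sp_1+p_4)\ne0&M&M&0\\
s=0\ne r&ey\ne0&q^2T^3&T^4&T^4\\
e=0\ne rs&|A|\ne0&q^2T^3&0&qT^3\\
w=0\ne rse&e\pa y\ne-s,\ sx/r&T^3(T^2+2)&T^2(q^2-3q+3)&T^2(T^2+1)
\end{array}
\]
Here $z=r\pa(x+(y\pa w))$ in the middle rows and $z=r\pa x$ in the last one. In the first row, $ex+|A|=xp_0+yw$ is non-zero at $qT^2(q+1)$ points, each of which allows $T-\ind{p_1p_4\ne0}$ values of $s$. To count those with $p_1p_4\ne0$, scale to $e=1$ and use the entries of $A^{-1}$ as coordinates. The conditions say that one diagonal entry and the sum of its row differ from $-1$. This leaves $(q-2)(T^2+q)$ invertible matrices. Hence $M=qT^3(q+1)-T(q-2)(T^2+q)$.

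Case (2) contributes $T^3(q^6+4q^5-22q^4+42q^3-49q^2+40q-15)$.

(3) \emph{$D_2\ne0$.} The left triangle is degenerate with $a\ne0$, so $I_5=0$. The state $\phi$ has $v_4=0\ne v_{10}$ and no net current to ground. It exists if and only if
\[
|A|\ne0,\qquad 1/s+1/e+x/|A|=0,\qquad t=-|A|/w.
\]
Moreover, $I_1=0$ if and only if $1/r+y/|A|=0$. There are $T(T^2+q)$ matrices with $w|A|\ne0$. Of these, $T(T^2+1)$ have $y\ne0$, including the $T^2$ with $x=0$. Case (3) contributes
\[
qT\sum_{w|A|\ne0}\omega(x)\big(T^2+\ind{y\ne0}\big)=qT^2(q^5-5q^4+12q^3-18q^2+17q-8).\qedhere
\]
\end{proof}

\begin{prop}\label{pD}
We have $\sum\ind{D\ne0}=qT^2(q^7+q^6-6q^5+2q^4+4q^3-4q+4)$. The part with a degenerate right triangle is $qT^2(q^5-4q^3+5q^2-3q+2)$.
\end{prop}
\begin{proof}
We have $D=a(cD_1+D_0)+b(cD_2+D_0)+cD_0$. If $D_2\ne0$, every step along the ladder is invertible, so $(D_0,D_1)\ne0$. The sum over $a,b,c$ is therefore
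\[
qT^2\ind{(D_0,D_1)\ne0}+qT\ind{D_0\ne0}+q\ind{D_1=D_2,\ D_0D_2\ne0}.
\]
We build the ladder starting from $t$, and record how often its resistance is zero, finite non-zero, or infinite. The initial triple is $(1,T,0)$. A series edge and a parallel edge map $(n_0,n_1,n_\infty)$ to
\[
\big(n_0+n_1,\ T(n_0+n_1),\ qn_\infty\big)\quad\text{and}\quad\big(Tn_0+n_1+n_\infty,\ (q-2)n_1+Tn_\infty,\ n_1\big).
\]
So the first two indicators sum to $q^2T^2(q^3+2q^2-2q-2)$ and $q^2T^4(q+2)$.

For the third one, put $j_t=1$ and follow the current along the ladder. After $s$ and $e$ it is $1+t/s+t/e$. This is zero in $n_0=T(q-2)$ cases and non-zero in $n_1=T(T^2+1)$ cases. A series edge followed by a non-zero parallel edge turns a non-zero current into any given current in $T$ ways. It turns zero into any given non-zero current in $q$ ways. The final current has to be 1, and $D_0\ne0$ says that the last step changes the current. The count is
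\[
qTn_1+(q-2)T(Tn_1+qn_0)=T^2\big((T^2+1)^2+q(q-2)^2\big).
\]

If the right triangle is degenerate, $D\neq0$ requires $e\ne0$, and the ladder reduces to $r\pa(x+(s\pa t))$. For each $e$ the three counts become $qT(q^2+T)$, $q^2T^2$, and $T(T^2+1)$.
\end{proof}

For the last sum we need a model of the K3. With two new variables $R_3$ and $Y$ put
\begin{equation}\label{Q1}
n=R_2+R_3,\qquad\gamma=s+Y,\qquad h=sn-\gamma^2,\qquad Q_1=th+sY(r-Y).
\end{equation}

\begin{lem}\label{K3}
Let $S$ be the set of $(t:r:s:R_3:Y)\in\PP^4$ with $tn+R_2R_3=Q_1=0$ and $sY\ne0$. Then $[S]=[F]-6q+3$, and $r(t+Y)$ vanishes at $2q-3$ points of $S$.
\end{lem}
\begin{proof}
For $R_2=0$ we have either $t=\gamma=0$, or $t\ne0=R_3$ and $\gamma(t\gamma+sY)=0$. This gives $q+T+(q-2)=3T$ points. For $R_2\ne0$ we have $n\ne0$ and $t=-R_2R_3/n$. The substitution
\begin{equation}\label{subst}
(\alpha,\beta,\gamma,\delta)=\big(-s,\ R_2(R_3-Y)/Y,\ s+Y,\ R_2\big)
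\end{equation}
identifies $\{sYR_2\ne0\}$ with $\{\alpha(\alpha+\gamma)\delta\ne0\}$. It turns Eq.\ (\ref{f}) into
\[
Yf=R_2\big(nsY(r-Y)-R_2R_3h\big).
\]
For $n\ne0$ this is $R_2nQ_1$. For $n=0$ it vanishes at the $T$ points with $\gamma=0$.

The rest of $F$ consists of the four lines $\alpha\beta(\alpha+\gamma)(\beta+\gamma)=0$ in the plane $\delta=0$ and, for $\delta=1$, of the curves $\alpha=\gamma(\beta+1)=0$ and $\gamma=-\alpha\ne0$, $\beta(\alpha+1)=0$. They have $(4q-2)+(2q-1)+2T=8q-5$ points. Hence $[S]=[F]-(8q-5)-T+3T$.

On $S$, the equation $r=0$ forces $R_3=Y\ne-s$, which gives $q-2$ points. The equation $t=-Y$ forces $sR_3=Y\gamma$ and $r=Y$, which gives $T$ points.
\end{proof}

\begin{prop}\label{p0}
We have
\[
\textstyle\sum\ind{\Psi=0\ne D}=T\big(q^8+q^7-11q^6+15q^5-10q^4+27q^3-58q^2+38q-1+[F]\big).
\]
\end{prop}
\begin{proof}
Because $D\ne0$, the left triangle is non-degenerate. By Lemma \ref{tri} we may sum over $u$ and $\xi$ with the weight $\omega(u)+qT\ind{\xi=\eta=0}$. A degenerate right triangle implies $\Psi=0$, and this part was counted in Prop.\ \ref{pD}.

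For a non-degenerate right triangle let $R_3=(p_1-2p_2+p_3)/p_0\in\PP^1$ be the resistance of the right branch. Then $\Psi=0$ reads
\begin{equation}\label{cone}
R_1R_2+R_1R_3+\zeta R_2R_3=0.
\end{equation}
It has $2q-1$ finite solutions $(R_2,R_3)$ if $R_1=0$, it has $q$ if $\zeta=0$, and $T$ otherwise. We split the sum into four parts.

(1) \emph{$p_0=0\ne e$.} We have $(p_1:p_2:p_3:p_4)=(\lambda^2:\lambda:1:\rho)$ with $\lambda=-w/e\ne1$ and $\rho$ free. Each pair $(\lambda,\rho)$ occurs $T$ times. Now $\Psi=0$ means $\sigma=0$, that is, $\zeta=1$ and $\eta=-\ell-m$. In the coordinates $\ell,m,r,s$ the weight is $q-2+\ind{m=-r}+qT\ind{\ell=r=-m}$.

The coefficient of $\rho$ in $D$ is $\ell m$. For $\ell=0$ we have $D=-rm(s\lambda+r)$, and for $m=0$ we have $D=-\ell s\lambda(s\lambda+r)$. These three cases give
\begin{multline*}
qT^5(T^2+q)+qT^2(q^2-3q+3)(T^2+1)+qT^3(q-2)(q^2-3q+3)\\
=qT^2(q^5-2q^4-4q^3+18q^2-23q+11).
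\end{multline*}

(2) \emph{$e=0$.} Each $R_3\in\PP^1$ occurs $qT$ times, and $D=ts\big(\xi(r+R_3)+\zeta rR_3\big)$. For each of the $qT$ triangles with $c=0$ we need $tsrR_2\ne0$, which gives $T^2(q-2)$.

For $c\ne0$ we apply Eq.\ (\ref{lin}) to $\xi$. The sum of $\omega(u)$ over $t\ne0$ is $T(q-2)+\ind{R_1\ne0}$ for a given $R_1$ with $\zeta=1$, and $T^2$ for $\zeta=0$. Including $R_3=\infty$, Eq.\ (\ref{cone}) has $q+q\ind{R_1=0}$ solutions. So the first term of Eq.\ (\ref{lin}) gives $qT^3(q^2-2)$. In the second term $R_3=-r$, which forces $\zeta=1$ and $R_1=rR_2/s$. It gives $-\sum\omega(u)\epsilon(r)=T(q-2)$. Altogether we obtain
\[
qT^2(q^5-q^4-5q^3+9q^2-3q-2).
\]

It remains to treat $ep_0\ne0$. Put $Y=ey/p_0$ and $W=p_3/p_0$. Then
\[
(p_0:\ldots:p_4)=(1:W+R_3-2Y:W-Y:W:R_3W-Y^2).
\]
Because $p_0(e-W)=e^2$, each triple $(R_3,Y,W)$ occurs once for every $e\ne0,W$. That is $q-2+\ind{W=0}$ times. We have $D=WD'+Q$ with
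\[
D'=\ell ts+\eta rs+\xi rm+\ell mR_3,\qquad Q=\xi rts+\ell ts(R_3-2Y)-\eta rsY-\ell mY^2.
\]

(3) \emph{The summand $q-2$.} Let $N_Q$ be the number of zeros of $Q$ as a polynomial in $Y$. The sum over $Y$ and $W$ is $qT-q\ind{D'=0}(N_Q-1)$. The solutions of Eq.\ (\ref{cone}) have total weight $q^4T(q+1)$.

Assume $D'=0$. Then $mQ=-(mY+ts)(\ell mY+\ell ts+\eta rs)$. If $\ell m=0$, the polynomial $Q$ is linear with slope $\pm\eta rs$. So $N_Q=1$ unless $\ell m$ and $\eta rs$ are both non-zero or both zero. In the first case $D'=0$ determines $R_3$, and we use
\[
\ell m\Psi-\sigma D'=\Delta_1\Delta_5,\qquad\Delta_1=\xi R_2-rR_1,\qquad\Delta_5=(\xi+\eta)s-\zeta rt=\Delta_1+\eta R_2.
\]
In the second case $D'=0$ means $\ell ts=\xi rm=0$. The loci with $\Psi=D'=0$ and $N_Q\ne1$ are therefore:
\[
\begin{array}{l|c|c}
&N_Q-1&\text{total weight}\\\hline
\ell m\eta rs\ne0,\ \Delta_5=0&1&T^2(q-2)(q^2-3q+3)\\
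\ell m\eta rs\ne0,\ \Delta_1=0\ne\Delta_5&1&T(q-2)\big(T(qT-2q+4)-2\big)\\
\xi=r=0&T&2q^3T\\
s=t=0,\ (\xi,r)\ne0&T&T(q^3+q^2-2q+1)\\
\xi=\zeta=s=0\ne rt&T&T^3\\
\ell=m=\eta=0,\ r=t\ne0&-1&qT(q-2)
\end{array}
\]
In the first row $(u,t)=\theta(r,s)$ with $\theta\ne-1$, and $\xi\ne-r,u$. In the second row $rsR_2\ne0$, $\xi$ is determined, $t\ne-s$, and $u\ne-t-R_2,\ rt/s$. The other weights are read off from Eq.\ (\ref{cone}). Part (3) gives
\[
qT(q-2)(q^6-6q^4+13q^3-22q^2+27q-16).
\]

(4) \emph{The summand $\ind{W=0}$.} Here $D=Q$. First let $c=0$, so that
\[
Q=r\big(s(tR_3-2tY-Y^2)-tY^2\big).
\]
The locus $t=R_3=0$ gives $T^3$. Elsewhere Eq.\ (\ref{cone}) requires $t+R_3\ne0$ and determines $R_2$. Applying Eq.\ (\ref{lin}) to $s$ in the bracket gives $q^2T^2+T(q-2)-2T^2$. We have to omit $s=R_2$, where the bracket is $-t^2(R_3-Y)^2/(t+R_3)$, and this removes $T^3$. With the weight $qT$ we obtain $q^2T^2(q^2-q-1)$.

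Now let $c\ne0$. For fixed $u$, the coefficient of $\xi$ in $Q$ is the polynomial $Q_1$ of Eq.\ (\ref{Q1}). On $Q_1=0$ we have
\[
Q=-rs\big((\xi+\eta)Y+\zeta r(t+Y)\big).
\]
By Eq.\ (\ref{lin}) the count is $q^5T^2-U$, where $U$ is the sum of $\omega(u)\epsilon(Q)$ over $\Psi=Q_1=0$.

If $sY=0$ then $Q_1=0$ means $t=0$, or $s=Y=0\ne t$, or $Y=0\ne st$ with $R_3=-r$. In the first two cases $Q=0$. The third one was summed in (2). The contribution to $U$ is
\[
T^2(2q-1)(q^2+1)+T^2(q^3-q^2-1)-T(q-2).
\]

If $sY\ne0$ we solve $Q_1=0$ by $t=sY\tau$, $r=Y-\tau h$, with free variables $s,Y,n,\tau$. We split the weight as $\omega(u)=(q-2)\ind{u\ne\infty}+T\ind{u=\infty}+\ind{u=0}$.
\begin{itemize}
\item Let $u$ be finite. If $n=0$ then $R_2=0$ and the sum over $u$ vanishes. If $n\ne0$, Eq.\ (\ref{cone}) determines $u$, and $nQ=sYh(Y-\tau h)(1+\gamma\tau)^2$. The sum of $\epsilon(Q)$ over $\tau$ is $qT$ for $h=0$ and $q\ind{\gamma\ne0,n}$ otherwise. These non-zero values occur for $T(q-2)$ and $T(q-2)(q-3)$ triples $(s,Y,n)$. The contribution is $2qT(q-2)^3$.
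\item For $u=\infty$ we have $n=0$. The sum of $\epsilon(r)$ over $\tau$ is $-q\ind{\gamma=0}$. The contribution is $-qT^2$.
\item For $u=0$ we sum $\epsilon(r(t+Y))$ over the cone over $S$. By Lemma \ref{K3} the contribution is $T(2q^2+3q-3-[F])$.
\end{itemize}
Hence $U=T(5q^4-17q^3+29q^2-17q+1-[F])$, and part (4) gives
\[
T(q^6-7q^4+17q^3-28q^2+17q-1+[F]).
\]
Adding the four parts and the part from Prop.\ \ref{pD} proves the proposition.
\end{proof}

\begin{thm}[Schnetz]
For every field $k$, the class of the graph hypersurface $X\subset\PP^{15}$ of $\Gamma$ in $K_0(\mathrm{Var}_k)$ is given by Eq.\ (\ref{main}).
\end{thm}
\begin{proof}
We sum Eq.\ (\ref{N}) and pass to projective space as explained in Sect.\ \ref{basic}. This gives $[\PP^{15}]-[X]=q^2(\Pi(q)-[F])$ for a polynomial $\Pi$. The five propositions contribute the following coefficients to $\Pi$.
\[
\footnotesize\setlength{\arraycolsep}{3pt}
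\begin{array}{l|rrrrrrrrrrrrr}
&q^{13}&q^{11}&q^{10}&q^9&q^8&q^7&q^6&q^5&q^4&q^3&q^2&q&1\\\hline
\text{Prop.\ \ref{pI}}&1&-1&-2&-6&8&27&-60&50&-19&1&1&&\\
\text{Prop.\ \ref{pK}}&&&&&&&-2&11&-23&22&-9&1&\\
\text{Prop.\ \ref{pE}}&&&&-3&-13&94&-213&289&-291&220&-106&23&\\
\text{Prop.\ \ref{pD}}&&1&-1&-6&15&-13&2&2&8&-16&12&-4&\\
\text{Prop.\ \ref{p0}}&&&&&-1&-1&11&-15&10&-27&58&-38&1\\\hline
\Pi&1&0&-3&-15&9&107&-262&337&-315&200&-44&-18&1
\end{array}
\]
With $[\PP^{15}]=1+q+\ldots+q^{15}$ and $q=\LL$ we obtain Eq.\ (\ref{main}).
\end{proof}

\section{Outlook: Other Graphs}

The proof of Prop.\ \ref{two} does not use the structure of $G$. It applies to any graph with two non-adjacent 3-valent vertices that have exactly two common neighbors and whose removal leaves a connected graph. Modulo $q^3$ only the term $q^2\ind{\Psi D\ne0}$ survives. Several further point counts in \cite{SCH} were obtained by interpolation and are stated there without proof. It would be interesting to see which of them Eq.\ (\ref{N}) makes accessible by hand.

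\begin{thebibliography}{99}
\bibitem{AM} P. Aluffi, M. Marcolli, \emph{Feynman motives and deletion-contraction relations}, arXiv:0907.3225.
\bibitem{BB} P. Belkale, P. Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003), 147--188.
\bibitem{BOR} L.A. Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring}, arXiv:1412.6194.
\bibitem{BS} F. Brown, O. Schnetz, \emph{A K3 in $\phi^4$}, Duke Math. J. 161 (2012), 1817--1862.
\bibitem{BGKT} B. Bychkov, V. Gorbounov, A. Kazakov, D. Talalaev, \emph{Electrical networks, Lagrangian Grassmannians and symplectic groups}, arXiv:2109.13952.
\bibitem{CL} A. Chambert-Loir, F. Loeser, \emph{Motivic height zeta functions}, Amer. J. Math. 138 (2016), arXiv:1302.2077.
\bibitem{CGS} S. Chepuri, T. George, D.E. Speyer, \emph{Electrical networks and Lagrangian Grassmannians}, arXiv:2106.15418.
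\bibitem{DOR} D. Doryn, \emph{On one example and one counterexample in counting rational points on graph hypersurfaces}, arXiv:1006.3533.
\bibitem{SCH} O. Schnetz, \emph{Quantum field theory over $\mathbb F_q$}, Electron. J. Combin. 18 (2011), P102.
\bibitem{STEM} J.R. Stembridge, \emph{Counting points on varieties over finite fields related to a conjecture of Kontsevich}, Ann. Comb. 2 (1998), 365--385.
\end{thebibliography}
\end{document}
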